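\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Superdiffusive Transport at Every Nonzero Precompression in Disordered Granular Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how an initially localized excitation spreads in a precompressed one-dimensional disordered granular crystal. Simulations have indicated that the second moment $\tm_2$ of the energy distribution can grow either subdiffusively or superdiffusively, depending on the precompression, the disorder, and the initial condition. We prove that the subdiffusive behavior is transient. For the full Hertzian dynamics, at every nonzero precompression and for every nonzero localized initial condition, a weighted time average of $\av{\tm_2}/t^{3/2}$ stays bounded away from $0$. Any scaling law $\tm_2\sim t^{\gamma}$ must have $\gamma\geq 3/2$, both for the disorder average and for almost every individual chain. The result covers Anderson-like disorder and random dimer arrangements of any strength, and it allows contacts to open. For a displacement perturbation of small amplitude $\alpha$, the law $\tm_2\sim t^{1/2}$ of the linearized chain must fail by a time of order $\alpha^{-2}$. The proof uses the convexity of the contact force, which compels an excited region to emit long sound waves.
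\end{abstract}

\maketitle

\section{Introduction}

Whether nonlinearity restores transport in a medium whose linear modes are Anderson localized \cite{Anderson} is a long-standing question. Most of the evidence is numerical, and a simulation cannot tell an asymptotic law from a long transient. Granular crystals \cite{Nesterenko} are a convenient setting for this question, because a static load tunes the strength of their nonlinearity.

Under a strong load, a granular chain is close to a disordered harmonic chain. The localization length of the latter diverges like $\omega^{-2}$ at low frequency $\omega$ \cite{Matsuda}, so long waves control the second moment $\tm_2$ of the energy distribution. Datta and Kundu \cite{Datta} and Lepri, Schilling, and Aubry \cite{Lepri} found that $\tm_2\sim t^{3/2}$ after a velocity perturbation, whereas $\tm_2\sim t^{1/2}$ after a displacement perturbation, which barely excites long waves.

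Mart\'inez, Kevrekidis, and Porter \cite{MKP} simulated the nonlinear Hertzian chain with three types of disorder. They observed superdiffusion in most cases. For displacement perturbations under strong precompression, however, they found trends that differ from a power law, with effective exponents as low as $0.76$. Achilleos, Theocharis, and Skokos \cite{Achilleos} simulated polydisperse chains. They reported the exponent $1/2$ for small displacements, superdiffusion for large ones, and no clear asymptotic behavior in between. Kim et al.\ \cite{Kim} measured a change from superdiffusive to subdiffusive spreading in short chains as the load increases. These studies leave open whether a subdiffusive regime survives as $t\to\infty$.

The rigorous results that we know do not decide this. For lattices with on-site disorder, they limit how quickly a wave packet can spread or decay \cite{Wang,DeRoeck}. For random Fermi--Pasta--Ulam (FPU) lattices, they describe long waves over long but finite times \cite{McGinnis}.

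In the present paper, we prove that no such regime survives. At every nonzero precompression and for every nonzero localized initial condition, the disorder average satisfies
\be\label{headline}
\frac{1}{\sqrt t}\int_1^t\frac{\av{\tm_2(s)}}{s^{3/2}}\,\frac{ds}{\sqrt s}\geq \mathrm{const}>0
\ee
for all large $t$. We also obtain bounds for individual chains and at individual times. We do not assume weak disorder, small amplitude, or chaotic dynamics. To our knowledge, no power-law lower bound on $\tm_2$ has previously been proved for this system.

The physical picture is as follows. The contact force is convex, so a vibrating region exerts an excess pressure that is proportional to its energy $H$. The region expands and launches pulses with a net compression of order $H$. Disorder broadens a pulse to a width of order $\sqrt t$, which is the O'Doherty--Anstey effect \cite{ODA,Fouque}. The pulse then carries an energy of order $H^2/\sqrt t$ at a distance of order $t$, and it contributes $Ht^{3/2}$ to $\tm_2$.

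Our proof does not assume this picture. We pair the nonlinear solution with an exact pulse solution of the linearized disordered chain, and convexity fixes the sign of the main term in the derivative of the pairing. Mu\~noz and Ponce \cite{Munoz} used functionals of this kind (linear in the solution, with a derivative whose sign comes from a quadratic nonlinearity) for Korteweg--de Vries equations. James, Kevrekidis, and Cuevas \cite{James} used the sign of the Hertzian force to exclude breathers in uncompressed chains. Our linear estimate uses Gordin's martingale decomposition \cite{Gordin}, and Ajanki and Huveneers \cite{Ajanki} earlier applied martingale methods to the low-frequency transfer matrices of a random chain.

The paper proceeds as follows. Section~\ref{model} introduces the model, and Sec.~\ref{types} specifies the disorder. In Sec.~\ref{linear}, we construct pulses in the linearized chain. In Sec.~\ref{results}, we prove the transport bounds and compare them with published simulations. We conclude in Sec.~\ref{concl}.

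\section{Precompressed Granular Crystals}\label{model}

\subsection{Equations of Motion}

We consider an infinite chain of spheres with masses $m_n$ and displacements $u_n$, where $n\in\mathbb Z$. Under a static load $F_0>0$,
\be\label{Hertz}
m_n\ddot u_n=A_n[\Delta_n+u_{n-1}-u_n]_+^{3/2}-A_{n+1}[\Delta_{n+1}+u_n-u_{n+1}]_+^{3/2}\,.
\ee
Here $[x]_+=\max\{x,0\}$, the coefficient $A_n>0$ is determined by spheres $n-1$ and $n$, and $\Delta_n=(F_0/A_n)^{2/3}$. This is the model of Ref.~\cite{MKP}, whose simulations stop before any wave reaches a boundary.

We write $\av{\cdot}$ for the disorder average, and an overbar denotes a further average over two consecutive sites. We measure masses in units of $\bar m$, displacements in units of $\bar\Delta$, and time in units of $(2\bar m\bar\Delta/3F_0)^{1/2}$. With $v_n=\dot u_n$, $r_n=u_{n-1}-u_n$, and $B_n=\bar\Delta/\Delta_n$, Eq.~\eqref{Hertz} becomes
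\be\label{eom}
m_n\dot v_n=f_n-f_{n+1}\,,\qquad \dot r_n=v_{n-1}-v_n\,,\qquad
f_n(r)=\tfrac23\left([1+B_nr]_+^{3/2}-1\right),
\ee
where $f_n$ stands for $f_n(r_n)$. In these units $\bar m=\overline{B^{-1}}=1$, so long linear waves have speed $1$. The load now enters only through the size of the initial condition.

\subsection{Energy and Excess Pressure}

Let $V_n(r)=\int_0^rf_n(r')\,dr'$. The energy density, total energy, and total momentum are
\be
E_n=\tfrac12m_nv_n^2+\tfrac12\left[V_n(r_n)+V_{n+1}(r_{n+1})\right],\qquad H=\sum_nE_n\,,\qquad p=\sum_nm_nv_n(0)\,.
\ee
An initial condition is \emph{localized} if $u_n(0)=v_n(0)=0$ for $|n|>n_*$, for some $n_*$. We fix $n_*$ and an arbitrary number $H_*$, and we consider localized initial conditions with $0<H\leq H_*$.

The nonlinearity enters through the \emph{excess pressure}
\be
\rho_n(r)=\frac{f_n(r)}{B_n}-r=\frac{B_n}{4}r^2+O(r^3)\,.
\ee
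The function $f_n$ is convex, and it is strictly convex near $0$. Therefore $\rho_n(r)>0$ for all $r\neq0$, even when the contact is open. Because $V_n(r)\to\infty$ as $r\to\pm\infty$, the condition $V_n(r)\leq H_*$ confines $r$ to a bounded interval. The quotients $V_n/r^2$, $f_n/r$, and $\rho_n/r^2$ extend to continuous positive functions of $(r,B_n)$. For $B_n$ in a compact subset of $(0,\infty)$, we thus have
\be\label{quad}
c\,r^2\leq V_n(r),\ rf_n(r),\ \rho_n(r)\leq C\,r^2\qquad\text{whenever}\quad V_n(r)\leq H_*\,.
\ee

Throughout, $c$ and $C$ are positive constants that can change from line to line. They depend only on the law of the disorder, on $n_*$ and $H_*$, and on the number $\kappa$ of Sec.~\ref{moments}.

Equation~\eqref{eom} is locally Lipschitz for square-summable $(r,v)$, and it conserves $H$. By Eq.~\eqref{quad}, its solution is global. The displacement $u(t)=u(0)+\int_0^tv\,ds$ is also square summable.

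\section{Admissible Disordered Configurations}\label{types}

We make three assumptions about the random sequence $(m_n,B_n)$:
\begin{enumerate}
\item It takes values in a fixed compact subset of $(0,\infty)^2$.
\item Its law is invariant under the shift $n\to n+2$.
\item There is an integer $k_0$ such that, for each $n$, the terms with index at most $n$ are independent of the terms with index at least $n+k_0$.
\end{enumerate}
Masses and stiffnesses can be correlated with each other, as they are when both depend on the radii.

Reference~\cite{MKP} uses spheres with two radii, $R_1$ and $R_2$. Its Anderson-like chain has independent radii. Its random dimer models have independent pairs, which are $R_1R_1$ or $R_2R_2$ (RDM1) and $R_1R_2$ or $R_2R_1$ (RDM2). All three satisfy our assumptions with $k_0=3$, for all probabilities and all ratios of the radii. So do the polydisperse chains of Ref.~\cite{Achilleos}.

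\section{Sound Pulses in the Linearized Chain}\label{linear}

In the linearized chain, the velocities $a_n$ and forces $b_n$ satisfy
\be\label{lin}
m_n\dot a_n=b_n-b_{n+1}\,,\qquad \dot b_n=B_n(a_{n-1}-a_n)\,.
\ee
We construct exact solutions of Eq.~\eqref{lin} by prescribing $(a_0,b_0)$ as functions of time and solving outward in $n$.

\subsection{Transfer Matrices}

Let $\one=(1,1)^{\mathsf T}$. We define vectors $x_n(z)$ for $n\in\mathbb Z$ by $x_0=\one$ and
\be\label{transfer}
x_{n+1}=\begin{pmatrix}1+z^2m_n/B_{n+1}&z/B_{n+1}\\ zm_n&1\end{pmatrix}x_n\,.
\ee
The matrix has determinant $1$, so each $x_n$ is a polynomial in $z$, with $x_n(0)=\one$. Substitution shows that $(a_n,b_n)^{\mathsf T}=x_n(-\partial_t)g(t)$ solves Eq.~\eqref{lin} for every smooth scalar function $g$.

For a random variable $X$, we write $\|X\|=\av{|X|^2}^{1/2}$.

\begin{lemma}\label{L1}
There is a constant $C_1\geq1$ such that, for all $N\geq1$ and $z\in\mathbb C$,
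\be\label{tm}
\Big\|\max_{|n|\leq N}e^{-|n\,\mathrm{Re}\,z|}\,\big|x_n(z)-e^{nz}\one\big|\Big\|\leq C_1|z|\sqrt N\,e^{C_1|z|^2N}\,.
\ee
\end{lemma}

\pf Fix a small constant $z_0>0$. For $|z|\geq z_0$, both $|x_n|$ and $|e^{nz}|$ are at most $Ce^{C|z|N}\leq Ce^{C|z|^2N/z_0}$, which gives Eq.~\eqref{tm}.

Now let $0<|z|<z_0$ and $n\geq0$. The matrix in Eq.~\eqref{transfer} is $I+zQ_n+O(|z|^2)$, where
\[
Q_n=\begin{pmatrix}0&1/B_{n+1}\\ m_n&0\end{pmatrix},\qquad
\tfrac12\av{Q_n+Q_{n+1}}=S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Let $\cF_n$ be the $\sigma$-algebra generated by $\{Q_j\}_{j<n}$, so that $x_n$ is $\cF_n$-measurable. Define
\[
h_n=\tfrac12\left(\av{Q_n}-S\right)+\sum_{j\geq n}\big\langle Q_j-\av{Q_j}\,\big|\,\cF_n\big\rangle\,,\qquad d_n=Q_n-S+h_{n+1}-h_n\,.
\]
At most $k_0$ terms of the sum are nonzero, so $h_n$ and $d_n$ are uniformly bounded. Moreover, $d_n$ is $\cF_{n+1}$-measurable, and $\av{d_n|\cF_n}=\frac12\av{Q_n+Q_{n+1}}-S=0$.

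Choose $z_0$ so that $|zh_n|\leq1/2$, and set $y_n=(I+zh_n)x_n$. Then
\[
y_{n+1}=e^{zS}y_n+zd_nx_n+O(|z|^2|x_n|)\,,
\]
and hence
\be\label{duhamel}
y_k-e^{kzS}y_0=\sum_{j=0}^{k-1}e^{(k-1-j)zS}\left[zd_jx_j+O(|z|^2|x_j|)\right].
\ee
Let $\lambda=|\mathrm{Re}\,z|$ and $\omega=\mathrm{Im}\,z$, and put
\[
Z_n=\max_{0\leq k\leq n}e^{-k\lambda}|y_k-e^{kzS}y_0|\,,\qquad D_n=\Big\|\max_{0\leq k\leq n}e^{-k\lambda}|x_k|\Big\|\,.
\]
Let $\Pi_\pm$ be the orthogonal projections onto the eigenspaces of $S$ with eigenvalues $\pm1$. On these spaces, $e^{-\lambda}e^{zS}$ acts as $\zeta_\pm e^{\pm i\omega}$, with $0<\zeta_\pm\leq1$. We multiply Eq.~\eqref{duhamel} by $e^{-k\lambda}$ and sum by parts against the monotone weights $\zeta_\pm^{k-1-j}$. The terms that contain $d_j$ then contribute at most
\[
2|z|\sum_\pm\max_{k\leq n}\Big|\sum_{j=0}^{k-1}e^{\mp i\omega j}e^{-j\lambda}\,\Pi_\pm d_jx_j\Big|
\]
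to $Z_n$. The inner sums are martingales, so Doob's $L^2$ maximal inequality gives
\be\label{rec}
\|Z_n\|\leq C|z|\Big(\sum_{j<n}D_j^2\Big)^{1/2}+C|z|^2\sum_{j<n}D_j\,.
\ee

We also have $D_n\leq5+2\|Z_n\|$, because $|x_k|\leq2|y_k|$ and $|y_0|\leq3/\sqrt2$. Suppose that $D_j\leq10\,e^{C'|z|^2j}$ for $j<n$. Summing the geometric series in Eq.~\eqref{rec} yields
\[
D_n\leq5+C\left(C'^{-1/2}+C'^{-1}\right)e^{C'|z|^2n}\,.
\]
For a sufficiently large $C'$, the bound on $D_j$ therefore holds for all $j$ by induction. Equation~\eqref{rec} now gives $\|Z_N\|\leq C(|z|\sqrt N+|z|^2N)e^{C'|z|^2N}$. Finally, $S\one=\one$ implies that
\[
x_n-e^{nz}\one=(y_n-e^{nzS}y_0)+ze^{nzS}h_0\one-zh_nx_n\,.
\]
The last two terms contribute at most $C|z|(1+D_N)$ to the left-hand side of Eq.~\eqref{tm}. This proves the estimate for $n\geq0$.

The inverse of the matrix in Eq.~\eqref{transfer} is $I-zQ_n+O(|z|^2)$. The same argument, with $-z$ in place of $z$ and $Q_{-1-j}$ in place of $Q_j$, covers $n\leq0$. \epf

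\subsection{A Traveling Step}

Given $N$, set $\sigma^2=4C_1(N+1)$. Let $G$ be the centered Gaussian density with variance $\sigma^2$, and let $\Phi$ be its distribution function. The solution
\be
\psi_n(t)=x_n(-\partial_t)\Phi(-t)=\Phi(n-t)\one+\varepsilon_n(t)
\ee
of Eq.~\eqref{lin} consists of a right-moving step and a scattered field $\varepsilon_n$. We measure the scattered field by the random length
\be\label{ell}
\ell^{(N)}=\sigma+\max_{|n|\leq N+1}\int_{-\infty}^\infty\left(1+e^{2(t-|n|)/\sigma}\right)|\varepsilon_n(t)|^2\,dt\,.
\ee
The exponential weight will let us show that the scattered field is negligible well inside the sound cone $|n|<t$.

\begin{lemma}\label{L2}
We have $\av{\ell^{(N)}}\leq C\sqrt N$.
\end{lemma}

\pf The function $\varepsilon_n$ has Gaussian decay as $t\to\pm\infty$. Transforming $-\dot\varepsilon_n=x_n(-\partial_t)G(t)-G(n-t)\one$ gives
\[
\int e^{zt}\varepsilon_n(t)\,dt=z^{-1}\left[x_n(z)-e^{nz}\one\right]e^{\sigma^2z^2/2}\,.
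\]
We apply Plancherel's theorem on the line $z=\lambda+i\omega$, with $\lambda\geq0$, and then Lemma~\ref{L1} with $N+1$ in place of $N$. By our choice of $\sigma$,
\[
\Big\langle\max_{|n|\leq N+1}\int e^{2\lambda(t-|n|)}|\varepsilon_n|^2dt\Big\rangle
\leq CN\int e^{\sigma^2(\lambda^2+\omega^2)/2}\,e^{\sigma^2(\lambda^2-\omega^2)}\,d\omega
\leq\frac{CN}{\sigma}\,e^{3\sigma^2\lambda^2/2}\,.
\]
Adding the cases $\lambda=0$ and $\lambda=1/\sigma$ proves the claim. \epf

\subsection{A Pulse with Two Length Scales}

We now superpose steps to form a pulse whose leading flank is broader than its trailing flank. Take any numbers $L\geq\ell\geq\ell^{(N)}$ and set
\be\label{w}
w=\ell^{1/3}L^{2/3}\,,\qquad\text{so that}\qquad\sigma\leq\ell\leq w\leq L\,.
\ee
Let $\chi_w(s)=w^{-1}[1-|s|/w]_+$ and $\theta(s)=\chi_w(s)-\chi_L(s-2L)$. From now on, $(a_n,b_n)$ denotes the solution
\be\label{pulse}
\begin{pmatrix}a_n(t)\\b_n(t)\end{pmatrix}=\int\theta(s)\,\psi_n(t+s)\,ds=\varphi(n-t)\one+\eta_n(t)
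\ee
of Eq.~\eqref{lin}, where $\varphi=\theta*\Phi$ and $\eta_n(t)=\int\theta(s)\varepsilon_n(t+s)\,ds$.

The profile satisfies $\varphi'=g_+-g_-$, where $g_+=\chi_w*G$ and $g_-=\chi_L(\cdot-2L)*G$ are probability densities that are symmetric about $0$ and $2L$, respectively. The two parts of $\theta$ are supported in $[-w,w]$ and $[L,3L]$. It follows that
\be\label{phi}
0\leq\varphi(\xi)\leq\Phi(\xi+w)\leq1\,,\qquad\int\varphi\,d\xi=2L\,,
\ee
and that $g_-$ is increasing on $(-\infty,0]$. Because $\sigma\leq w\leq L$, we also have
\be\label{g}
g_+(\xi)\geq\frac cw\ \ \text{for}\ |\xi|\leq\frac w2\,,\qquad g_-\leq\frac1L\,,\qquad\int_{-\infty}^0g_-\,d\xi\leq\Phi(-L)\leq\frac{\sigma}{4L}\,.
\ee
In particular, $\varphi(0)=\frac12-\int_{-\infty}^0g_-\,d\xi\geq\frac14$.

\begin{lemma}\label{L3}
Let $\mu_n(t)=\min\{1,e^{(|n|+w-t)/\sigma}\}$. For all real $t$,
\begin{align}
|\eta_n(t)|+L|\dot\eta_n(t)|&\leq C\mu_n(t)&&\text{for }|n|\leq N+1\,,\label{eta}\\
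\sum_{|n|\leq N}\left[a_n(t)^2+b_n(t)^2\right]&\leq CL\,,\label{norm}\\
|a_n(0)-\varphi(0)|+|b_n(0)-\varphi(0)|&\leq C/\sigma&&\text{for }|n|\leq n_*+1\,.\label{origin}
\end{align}
\end{lemma}

\pf By Eq.~\eqref{ell}, $\int_{t-w}^\infty|\varepsilon_n|^2ds\leq\ell\,\mu_n(t)^2$. The function $\theta$ vanishes for $s<-w$, and it satisfies $\int\theta^2ds\leq C/w$ and $\int\theta'^2ds\leq C/w^3$. Also, $\dot\eta_n(t)=-\int\theta'(s)\varepsilon_n(t+s)\,ds$. The Cauchy--Schwarz inequality gives Eq.~\eqref{eta}, because $\ell/w\leq1$ and $\ell/w^3=L^{-2}$.

Equation~\eqref{lin} implies that
\[
\frac{d}{dt}\sum_{|n|\leq N}\frac12\left(m_na_n^2+\frac{b_n^2}{B_n}\right)=a_{-N-1}b_{-N}-a_Nb_{N+1}\,.
\]
The sum tends to $0$ as $t\to-\infty$, because $\psi_n\to\one$ and $\int\theta\,ds=0$. By Eq.~\eqref{phi} and the identity $\int|\theta|\,ds=2$, each of the four functions on the right has $L^2(dt)$ norm at most $\sqrt{2L}+2\sqrt\ell$. Integrating in time gives Eq.~\eqref{norm}.

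Lastly, $(a_n,b_n)^{\mathsf T}=x_n(-\partial_t)\varphi(-t)$. For $|n|\leq n_*+1$, the polynomial $x_n$ has bounded degree, bounded coefficients, and constant term $\one$. The finitely many derivatives $\varphi^{(k)}=\theta*G^{(k-1)}$ with $k\geq1$ that occur are $O(\sigma^{-k})$, which gives Eq.~\eqref{origin}. \epf

\section{Transport in the Nonlinear Chain}\label{results}

\subsection{Moments and Radiated Energy}\label{moments}

As in Refs.~\cite{Lepri,Achilleos}, we take moments about the site of the initial excitation:
\be
\tm_\nu(t)=\frac1H\sum_n|n|^\nu E_n(t)\,,\qquad\nu>0\,.
\ee
Fix a speed $\kappa\in(0,1)$. We define the \emph{radiated energy} and its time integral by
\be
\cE(t)=\sum_{|n|\geq\kappa t}E_n(t)\,,\qquad Y(t)=\int_0^t\cE(s)\,ds\leq Ht\,.
\ee
They are related to the moments by
\be\label{link}
\tm_\nu(t)\geq(\kappa t)^\nu\,\cE(t)/H\,.
\ee
We measure the strength of the excitation as a source of sound by
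\be
J=|p|+H\,.
\ee
The first term is present in the linearized chain, and the second accounts for the excess pressure. Because $p^2\leq CH$ and $H\leq H_*$, we have $J^2\leq CH$.

\subsection{Persistence of the Excess Pressure}

We first show that energy travels at a bounded speed and that the total excess pressure is of order $H$ on average.

\begin{lemma}\label{L4}
There is a constant $\Lambda\geq1$ such that
\be\label{cone}
\sum_{|n|\geq\Lambda\tau}(1+n^2)E_n(t)\leq CHe^{-\tau}\qquad\text{for }0\leq t\leq\tau\,.
\ee
Moreover, for all $\tau\geq C$,
\be\label{pressure}
\int_0^\tau\sum_{|n|\leq\Lambda\tau}\rho_n(r_n(t))\,dt\geq cH\tau\,.
\ee
\end{lemma}

\pf We have $\dot E_n=j_n-j_{n+1}$, where $j_n=\frac12f_n(v_{n-1}+v_n)$. By Eq.~\eqref{quad}, $|j_n|\leq C(E_{n-1}+E_n)$. We apply Gr\"onwall's inequality to $\sum_n\min\{e^{|n|},R\}E_n$ and let $R\to\infty$. This gives $\sum_ne^{|n|}E_n(t)\leq CHe^{C_2t}$ for a constant $C_2$. Since $1+n^2\leq Ce^{|n|/2}$, Eq.~\eqref{cone} holds with $\Lambda=2C_2+2$.

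The quantity $U(t)=\frac12\sum_nm_nu_n^2$ satisfies the virial identity
\be\label{virial}
\ddot U=2H-\sum_n\left(2V_n+r_nf_n\right).
\ee
We write $u_n=\sum_{k>n}r_k$ for $n\geq0$ and $u_n=-\sum_{k\leq n}r_k$ for $n<0$. Hardy's inequality in its dual form \cite{HLP}, $\sum_{n\geq1}(\sum_{k\geq n}|r_k|)^2\leq4\sum_{k\geq1}k^2r_k^2$, then gives $U\leq C\sum_nn^2r_n^2$. Let $W(t)=\sum_{|n|\leq\Lambda\tau}\rho_n$. By Eqs.~\eqref{quad} and \eqref{cone},
\[
\tau^{-2}U+\sum_n\left(2V_n+r_nf_n\right)\leq CW+CHe^{-\tau}
\]
for $0\leq t\leq\tau$ and $\tau\geq1$. We multiply Eq.~\eqref{virial} by $\sin^2(\pi t/\tau)$ and integrate by parts twice over $[0,\tau]$. The boundary terms vanish, so
\[
H\tau\leq C\int_0^\tau W\,dt+CH\tau e^{-\tau}\,.
\]
This proves Eq.~\eqref{pressure} for large $\tau$. \epf

\subsection{A Lower Bound on the Radiated Energy}

The following inequality is the core of the paper. It says that the radiated energy can be much smaller than $t^{-1/2}$ only if it was large at earlier times.

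\begin{theorem}\label{T1}
For each $T\geq1$, there is a random length $\ell_T$ with $\av{\ell_T}\leq C\sqrt T$ that has the following property. Suppose that $\ell_T\leq cT$. Then, for every initial condition as in Sec.~\ref{model} with $T\geq CH/J^2$,
\be\label{master}
\cE(t)\geq\frac{c\,J^2}{\ell_T+Y(t)/J}\qquad\text{for all }t\in[T,2T]\,.
\ee
\end{theorem}

\pf Let $N=\lceil2\Lambda T\rceil$, so that $c\sqrt T\leq\sigma\leq C\sqrt T$. The reflection $u_n\to-u_{-n}$ reverses the sign of $p$ and preserves $\cE$ and $H$. It maps the chain to its mirror image $(m_{-n},B_{1-n})$, which also satisfies the assumptions of Sec.~\ref{types}. We take $C_1$ large enough for both chains, and we define $\ell=\ell_T$ to be the larger of their lengths $\ell^{(N)}$. Lemma~\ref{L2} bounds $\av{\ell_T}$, and we can assume that $p\geq0$. Because $J^2\leq CH$, the hypothesis on $T$ also lets us assume that $T$ exceeds any given constant.

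The rest of the proof is deterministic. Fix $t\in[T,2T]$ and take the pulse \eqref{pulse} with
\be\label{Lchoice}
L=K\left[\ell+Y(t)/J\right],
\ee
where $K\geq1$ is a constant that we choose below. Since $Y(t)/J\leq2T$, we have $w\leq\ell^{1/3}[K(\ell+2T)]^{2/3}$. Once $K$ is fixed, we take the constant in the hypothesis $\ell\leq cT$ so small that
\be\label{wsmall}
w\leq\tfrac12(1-\kappa)T\,.
\ee
The constants in Steps 1--5 do not depend on $K$.

We pair the nonlinear solution with the pulse by setting
\be
\Omega(s)=\sum_{|n|\leq N}\left[m_nv_n(s)a_n(s)+r_n(s)b_n(s)\right].
\ee
Let $q_n=f_na_{n-1}+v_{n-1}b_n$. Equations~\eqref{eom} and \eqref{lin} give the exact identity
\[
\frac{d}{ds}\left(m_nv_na_n+r_nb_n\right)=q_n-q_{n+1}+f_n(a_n-a_{n-1})+r_n\dot b_n=q_n-q_{n+1}-\rho_n\dot b_n\,.
\]
Using Eqs.~\eqref{pulse} and \eqref{eta} and the inequality $\rho_n\geq0$, we obtain
\be\label{dOmega}
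\dot\Omega(s)\geq q_{-N}-q_{N+1}+\sum_{|n|\leq N}\rho_n\,g_+(n-s)-\sum_{|n|\leq N}\rho_n\left[g_-(n-s)+\frac{C\mu_n(s)}{L}\right].
\ee
We integrate this inequality over $0\leq s\leq t$.

\emph{Step 1: The initial value.} The initial displacement has finite support, so $\sum_nr_n(0)=0$. Equation~\eqref{origin} therefore gives
\[
\Omega(0)\geq\varphi(0)\,p-C\sqrt H/\sigma\geq p/4-C\sqrt{H/T}\,.
\]

\emph{Step 2: The boundary terms.} By Eqs.~\eqref{phi} and \eqref{eta}, $a_n$ and $b_n$ are bounded for $|n|\leq N+1$. Equation~\eqref{cone} with $\tau=2T$ then gives $|q_{-N}|+|q_{N+1}|\leq C\sqrt He^{-T}$. The time integral of these terms is at most $C\sqrt{H/T}$ in modulus.

\emph{Step 3: The gain.} Every term of the first sum in Eq.~\eqref{dOmega} is nonnegative. Let $\tau=w/(2\Lambda+2)$, which satisfies $c\sqrt T\leq\tau\leq T$. We keep only the terms with $s\leq\tau$ and $|n|\leq\Lambda\tau$. For these terms $|n-s|\leq w/2$, so $g_+(n-s)\geq c/w$. By Eq.~\eqref{pressure}, the time integral of the first sum is at least $cH$.

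\emph{Step 4: The loss.} The bracket in the second sum is at most $C/L$, and $\rho_n\leq CE_n$. The sites with $|n|\geq\kappa s$ therefore contribute at most $CY(t)/L$ to its time integral. At the other sites, $n-s\leq|n|-s<-(1-\kappa)s$. By Eq.~\eqref{g} and the monotonicity of $g_-$, they contribute at most
\[
CH\int_0^\infty\left[g_-\big(-(1-\kappa)s\big)+\frac1L\min\left\{1,e^{[w-(1-\kappa)s]/\sigma}\right\}\right]ds\leq\frac{CH(\sigma+w)}{L}\,.
\]
Equations~\eqref{w} and \eqref{Lchoice} give $Y(t)/L\leq J/K$ and $\sigma/L\leq w/L=(\ell/L)^{1/3}\leq K^{-1/3}$. The total loss is thus at most $CJK^{-1/3}$. Steps 1--4 together yield
\be\label{lower}
\Omega(t)\geq cJ-CJK^{-1/3}-C\sqrt{H/T}\,.
\ee

\emph{Step 5: The final value.} For $|n|<\kappa t$, Eq.~\eqref{wsmall} gives $|n|+w-t\leq-\frac12(1-\kappa)T$. By Eqs.~\eqref{phi} and \eqref{eta}, $|a_n(t)|+|b_n(t)|\leq Ce^{-c\sqrt T}$ at these sites. They contribute at most $C\sqrt{HT}e^{-c\sqrt T}\leq C\sqrt{H/T}$ to $\Omega(t)$. At the remaining sites, we use the Cauchy--Schwarz inequality and Eq.~\eqref{norm} to obtain
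\be\label{upper}
\Omega(t)\leq C\sqrt{L\,\cE(t)}+C\sqrt{H/T}\,.
\ee

We now fix $K$ so large that the second term on the right of Eq.~\eqref{lower} is at most one quarter of the first. If $T\geq CH/J^2$ with $C$ large enough, the same holds for the two terms $C\sqrt{H/T}$ together. Comparing Eqs.~\eqref{lower} and \eqref{upper} gives $L\,\cE(t)\geq cJ^2$, which is Eq.~\eqref{master}. \epf

\subsection{Growth of the Second Moment}

We now take $\kappa=1/2$. For a fixed nonzero localized initial condition, $H$ and $J$ still depend on the chain. Let $H_0$ be the supremum of $H$ and $J_0$ the infimum of $J$ over all chains, and set
\be
\Gamma=J_0^2/H_0\,.
\ee
By Eq.~\eqref{quad}, $H$ is comparable to $\sum_n[v_n(0)^2+r_n(0)^2]$ uniformly over chains. Therefore $0<H_0\leq CJ_0$, $J_0\leq C$, and $0<\Gamma\leq C$.

\begin{theorem}[disorder average]\label{T2}
For every $F_0>0$, every nonzero localized initial condition, and all $t\geq C/\Gamma$, the following statements hold.

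(a) For every $\nu>0$,
\be\label{main}
\int_1^t\frac{\av{\tm_\nu(s)}}{s^\nu}\,ds\geq c\,2^{-\nu}\,\Gamma\sqrt t\,.
\ee

(b) If $\av{\tm_2(s)}\leq\Theta s^\gamma$ for $1\leq s\leq t$, with $\Theta\geq1$ and $\gamma\geq3/2$, then $\av{\tm_2(t)}\geq c\,\Gamma\,\Theta^{-1}t^{3-\gamma}$.

(c) With no further hypothesis,
\[
\av{\tm_2(t)}\geq c\,\Gamma t\qquad\text{and}\qquad\sup_{s\leq t}\av{\tm_2(s)}\geq c\min\{\Gamma t^{3/2},\Gamma^{2/3}t^{4/3}\}\,.
\]
\end{theorem}

Part (a) with $\nu=2$ is Eq.~\eqref{headline}. It excludes every scaling law $\av{\tm_2}\sim t^\gamma$ with $\gamma<3/2$. Part (b) shows that an upper bound of order $t^{3/2}$ would force a matching lower bound at all large times.

\medskip
\pf Let $y(t)=\av{Y(t)}$. By Markov's inequality, the events $\ell_t\leq4\av{\ell_t}$ and $Y(t)\leq4y(t)$ occur together with probability at least $1/2$. When they do, Theorem~\ref{T1} applies with $T=t$. The right-hand side of Eq.~\eqref{master} increases with $J$, so
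\be\label{avg}
y'(t)=\av{\cE(t)}\geq\frac{cJ_0^2}{\sqrt t+y(t)/J_0}\qquad\text{for }t\geq C/\Gamma\,.
\ee
Equation~\eqref{link} gives $\av{\tm_\nu(t)}\geq(t/2)^\nu y'(t)/H_0$.

(a) If $y(t)\leq J_0\sqrt t$, then $y'(s)\geq cJ_0^2/\sqrt t$ for $t/2\leq s\leq t$, because $y$ is nondecreasing. Otherwise, $y(t)-y(1)\geq J_0\sqrt t-H_0\geq J_0\sqrt t/2$. In both cases $y(t)-y(1)\geq cJ_0^2\sqrt t$, which gives Eq.~\eqref{main}.

(b) The hypothesis implies that $y(t)\leq H_0+4H_0\Theta\int_1^ts^{\gamma-2}ds\leq9H_0\Theta t^{\gamma-1}$. The denominator in Eq.~\eqref{avg} is therefore at most $C\Theta t^{\gamma-1}$.

(c) The first bound follows from Eq.~\eqref{avg} and $y(t)\leq H_0t$. For the second, let $M=\sup_{s\leq t}\av{\tm_2(s)}$. Then $y(t)\leq H_0\int_0^\infty\min\{1,4M/s^2\}\,ds=4H_0\sqrt M$. Equation~\eqref{avg} gives $M\geq c\,\Gamma t^2/(\sqrt t+\sqrt M)$, and the claim follows. \epf

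The growth is not an effect of rare configurations. For an individual chain, let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\ln\tm_2(t)/\ln t$ as $t\to\infty$.

\begin{theorem}[individual chains]\label{T3}
For almost every chain, every $F_0>0$, and every nonzero localized initial condition,
\be
\limsup_{t\to\infty}\frac{\tm_\nu(t)}{t^{\nu-1/2}}>0\quad\text{for all }\nu>0\,,\qquad
\liminf_{t\to\infty}\frac{\tm_2(t)}{t}>0\,,\qquad\gamma_-+\gamma_+\geq3\,.
\ee
In particular, if $\tm_2$ has a scaling exponent $\gamma$, then $\gamma\geq3/2$.
\end{theorem}

\pf It suffices to treat fixed integers $n_*$ and $H_*$, as there are countably many of them. Let $T_k=2^k$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\ell_{T_k}\leq k^2\sqrt{T_k}$ for all large $k$. By Fatou's lemma, almost surely $\ell_{T_k}/\sqrt{T_k}$ is bounded along some subsequence. Fix a chain with both properties.

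Suppose that $\sqrt t\,\cE(t)\to0$. Then $Y(t)=o(\sqrt t)$, and Eq.~\eqref{master} keeps $\sqrt{T_k}\,\cE(T_k)$ away from $0$ along the subsequence. This contradiction and Eq.~\eqref{link} prove the first claim.

For all large $t$, Eqs.~\eqref{link} and \eqref{master} also give
\[
\tm_2(t)\geq\frac{c'\,t^2}{\sqrt t\,\ln^2t+Y(t)}\,,
\]
where $c'>0$ depends on the initial condition. The second claim follows from $Y(t)\leq Ht$. By the first claim, $\gamma_+\geq3/2$. For each $\gamma>\gamma_+$, Eq.~\eqref{link} gives $Y(t)=O(t^{\gamma-1})$, and hence $\gamma_-\geq3-\gamma$. \epf

The moments enter these proofs only through Eq.~\eqref{link}, and $\kappa<1$ is arbitrary in Theorem~\ref{T1}. With different constants, the bounds therefore also hold for moments about any moving center $n_c(t)$ that satisfies $|n_c(t)|\leq\kappa't$ for some fixed $\kappa'<1$.

\subsubsection{Displacement Perturbations}

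Let $u_n(0)=\alpha\,\delta_{n,0}$ and $v_n(0)=0$, where $\alpha$ is measured in units of the static overlap $\bar\Delta\propto F_0^{2/3}$. Then $p=0$ and $c\alpha^2\leq\Gamma\leq C\alpha^2$. The lower bound is now entirely a nonlinear effect. Its prefactor vanishes as $\alpha\to0$, but its exponent does not change.

Theorem~\ref{T2} also limits the duration of slower growth. Suppose that the harmonic law $\av{\tm_2(s)}\leq\Theta s^{1/2}$ holds for $1\leq s\leq t$, with $\Theta\geq1$. Either $t<C/\Gamma$, or part (b) with $\gamma=3/2$ gives $c\,\Gamma\,\Theta^{-1}t^{3/2}\leq\Theta t^{1/2}$. In both cases,
\be\label{cross}
t\leq C\,\Theta^2\alpha^{-2}\,.
\ee
In the same way, the diffusive bound $\av{\tm_2(s)}\leq\Theta s$ cannot last beyond $t=C\,\Theta^4\alpha^{-4}$.

Reference~\cite{MKP} tabulates twelve exponents $\gamma$ for displacement perturbations of disordered chains with $F_0>0$. Eight of them lie between $0.759$ and $1.385$. Four of these eight were flagged there as departures from a power law, and our results show that none of the eight can be asymptotic. The same holds for the exponent $1/2$ in the near-linear regime of Ref.~\cite{Achilleos}. At intermediate amplitudes, the latter study found that the local exponent passes through a minimum and then rises above $1$, which is consistent with a crossover.

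The first moment changes qualitatively. After a displacement perturbation of the harmonic chain, the analysis of Ref.~\cite{Lepri} gives a bounded $\av{\tm_1}$. In the Hertzian chain, $\tm_1$ is unbounded for every $\alpha\neq0$.

\subsubsection{Velocity Perturbations}

Let $u_n(0)=0$ and $v_n(0)=\beta\,\delta_{n,0}$. Then $J$ is comparable to $|\beta|$ and $H$ to $\beta^2$, so $c\leq\Gamma\leq C$. Theorem~\ref{T2} is therefore uniform as $\beta\to0$, and its exponent equals the harmonic one \cite{Datta,Lepri}. Nonlinearity cannot lower this exponent at any amplitude.

At the two strongest loads, Ref.~\cite{MKP} reports finite-time exponents between $1.445$ and $1.498$ for Anderson-like and RDM1 chains. Reference~\cite{Achilleos} reports $1.5$ over a wide range of amplitudes. These data suggest that the exponent $3/2$ in our bounds cannot be raised in general.

\section{Conclusions and Discussion}\label{concl}

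We proved that every localized excitation of a precompressed disordered granular chain radiates enough energy for $\av{\tm_2}$ to grow at least like $t^{3/2}$, in the time-averaged sense of Eq.~\eqref{headline}. In the infinite conservative chain, the change between subdiffusion and superdiffusion is therefore a finite-time crossover. Increasing the precompression can delay this crossover but cannot remove it.

Apart from the local Lipschitz continuity of the force, the only property of the Hertzian law that we used is Eq.~\eqref{quad}. The theorems thus hold for every contact exponent larger than $1$ and for Toda chains with random masses. They also hold for small excitations of FPU chains whose quadratic force coefficients are bounded below by a positive constant, such as the weakly nonlinear model of Ref.~\cite{MKP}.

Our results have several limits. We did not prove a matching upper bound. We also did not exclude large oscillations of $\tm_2/t^{3/2}$: without further hypotheses, the bound that holds at every large time is of order $t$ for $\av{\tm_2}$ and of order $t^{4/3}$ for its running maximum. By Eq.~\eqref{avg}, an estimate $\av{Y(t)}\leq C\sqrt t$ would close this gap. We did not compute the constants. They depend on the dimensionless energy, which diverges as $F_0\to0$ for a fixed physical excitation, so the argument does not cover the sonic vacuum.

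Finally, our bounds require only a vanishing fraction of the energy to reach the leading edge. They are compatible with a core that stays localized forever, and they do not determine the inverse participation ratio. The long-time fate of the core remains an open problem.

\end{document}
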